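\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bA{\mathbf{A}}
\newcommand\bP{\mathbf{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbb{F}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand{\setmin}{\smallsetminus}

\begin{document}

\title[Weak toroidalization in large characteristic]{Weak toroidalization in large characteristic, with polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dominant morphism of varieties, presented in $N$ variables by equations of degree at most $d$, is shown to have a toroidal birational model whenever the characteristic is zero or larger than $d^{2^{N-1}}$. For fixed $N$ the degree of the model is polynomial in $d$. Both statements hold for chains of morphisms, and the first also holds in mixed characteristic. For chains the bound on the characteristic is optimal up to a factor $1+o(1)$.
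\end{abstract}

\maketitle

\section{Introduction}

Abramovich, Denef and Karu \cite[Theorem 1.1]{ADK}, extending \cite{AK}, showed that in characteristic zero every dominant morphism of varieties is birational to a toroidal one. In this paper we carry their theorem over to positive and mixed characteristic, under an explicit condition on the characteristic, and we bound the size of the toroidal model. Throughout, $d\geq 2$ is an integer. For varieties the statement is as follows.

\begin{theorem}\label{th-main}
Let $k$ be a field, let $a,b\geq 1$ and $N=a+b$. Let $B\subset \bP^b$ and $X\subset \bP^b\times\bP^a$ be locally closed subvarieties such that the first projection induces a dominant morphism $f:X\to B$, and let $Z\subset X$ be a proper closed subset. Suppose that the closure of $X$ is an irreducible component of the zero set of some bihomogeneous forms of total degree at most $d$, and that $Z$ is cut out in $X$ by such forms. If the characteristic of $k$ is zero or larger than $d^{2^{N-1}}$, there is a commutative diagram
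$$\begin{array}{lclcl} U_{X'}& \subset & X' &\stackrel{m_X}{\to} &X \\
\downarrow & & \downarrow f' & & \downarrow f\\
U_{B'} & \subset & B' & \stackrel{m_B}{\to} &B \end{array}$$
with $X'$, $B'$ smooth and quasi-projective, $m_X$, $m_B$ projective and birational, and with the following properties:
\begin{enumerate}
\item $X'\setmin U_{X'}$ and $B'\setmin U_{B'}$ are strict normal crossings divisors;
\item $f'$ is toroidal;
\item $m_X^{-1}(Z)$ is a union of components of $X'\setmin U_{X'}$;
\item $m_X$ and $m_B$ restrict to open embeddings of $U_{X'}$ and $U_{B'}$;
\item $X'$ and $B'$ have degree at most $d^C$ in projective spaces of dimension at most $d^C$, and $m_X^{-1}$, $m_B^{-1}$ are given by polynomials of degree at most $d^C$, where $C$ depends only on $N$.
\end{enumerate}
\end{theorem}

In characteristic zero, (1)--(4) give the theorem of \cite{ADK}, which reduces at once to the projective case, and (5) is a further property. In positive characteristic some hypothesis is needed, because of inseparability and wild ramification.

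We prove a more general statement, in which several composable morphisms are made toroidal simultaneously over a base scheme $S$. Chains and their toroidalizations are defined in section \ref{sec-chains}. The hypothesis on $S$ is explained in section \ref{sec-resolution}. It holds for spectra of fields, for Dedekind schemes, and for regular excellent schemes of dimension at most three.

\begin{theorem}\label{th-chain}
Let $S$ be an integral noetherian scheme which has log resolutions. Consider a chain $X_r\to\dots\to X_0=S$, $Z_i\subset X_i$, of degree at most $d$ in $N$ variables. Assume that every residue characteristic of $S$ is zero or larger than $d^{2^{N-1}}$.
\begin{enumerate}
\item[(a)] The chain has a toroidalization $m_i:(U_i\subset X_i')\to X_i$.
\item[(b)] Suppose that $S$ is the spectrum of a field and that the chain is presented with at most $s$ equations, $s\geq 1$. Then the toroidalization and projective embeddings of the $X'_i$ can be chosen so that the following numbers are at most $(sd)^C$, with $C$ depending only on $N$: the dimension of the ambient space of $X_i'$, the degree of $X_i'$, the degrees of polynomials giving $m_i^{-1}$, and the degree of a hypersurface whose complement in the affine part of $X_i$ is $m_i(U_i)$.
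\end{enumerate}
\end{theorem}

The bound in (a) does not depend on $S$, on the coefficients of the equations, or on their number. For instance, equations with integer coefficients of any size lead to regular, log smooth models over $\ZZ[1/M!]$, where $M=d^{2^{N-1}}$. Neither the exponent nor the leading constant of this bound can be lowered.

\begin{theorem}\label{th-sharp}
Fix $N\geq 1$ and $\varepsilon>0$, and let $d$ be large enough. For every prime $p\leq (1-\varepsilon)d^{2^{N-1}}$ and every Dedekind scheme $S$ with a closed point of residue characteristic $p$, there is a chain over $S$, of degree at most $d$ in $N$ variables, which has no toroidalization.
\end{theorem}

The existence of some bound on the characteristic can be obtained by spreading out from characteristic zero; for resolution of singularities such a statement goes back to Eklof \cite{Eklof}. Abramovich and de Jong \cite[0.3.2]{AJ} observe that their proof of resolution works when the characteristic exceeds a function of the data in a tower of curve fibrations, but do not estimate it in terms of degrees. Bierstone, Grigoriev, Milman and W{\l}odarczyk \cite{BGMW} bound the complexity of canonical principalization in dimension $n$ by a function in the Grzegorczyk class $\mathcal{E}^{n+3}$, and deduce principalization in large characteristic. For morphisms, the theorems of Illusie and Temkin \cite{IT} and of Temkin \cite{Temkin} apply in every characteristic, at the price of using alterations. In characteristic zero, weak toroidalization has been strengthened to semistable reduction \cite{ALT} and to a relatively functorial construction \cite{ATW}, without degree bounds.

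Our proof uses neither moduli of curves nor the torific ideal of \cite{AJ,AK,ADK}. We apply the projection operator of Collins \cite{Collins} to the equations and all their derivatives. The use of derivatives is familiar from Thom's lemma and from the $p$-adic cell decompositions of Cohen \cite{Cohen} and Denef \cite{Denef}. The resulting polynomials embed an open part of the chain in a chain of tori. We show that it is sch\"on there, in a relative version of the sense of Tevelev \cite{Tevelev}, and take closures in toric varieties. The passage from discrete valuation rings to toric varieties is a variant of results of Helm and Katz \cite{HK} and of Luxton and Qu \cite[Theorem 1.5]{LQ}. The degree bounds also use an idea of Bruns and von Thaden \cite{BvT,vT}. Theorem \ref{th-sharp} is in the spirit of the lower bound of Davenport and Heintz \cite{DH} for cylindrical decompositions.

Two things are not proved here. First, our modifications are not shown to be sequences of blowups with smooth centers, as asked in \cite[6.2]{AKMW} and achieved by Cutkosky \cite{Cutkosky} in dimension three and characteristic zero. They are not functorial, and they may change the smooth locus. Second, Theorem \ref{th-sharp} uses chains of length $N$. For chains of length one, Remark \ref{rem-single} shows that our bound is asymptotically optimal if $N\leq 2$. For $N\geq 3$ we only show that the best exponent of $d$ lies between $N$ and $2^{N-1}$.

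\section{Notations and definitions}

All schemes are noetherian, and varieties are integral. A Dedekind scheme is a regular integral scheme of dimension one. Tori are split and defined over $\ZZ$, and products with them are taken over $\ZZ$. For toric varieties see \cite{Fulton}.

\subsection{Toroidal embeddings and morphisms}\label{sec-toroidal}
We only need nonsingular strict toroidal embeddings. So a \emph{toroidal embedding} will be an open embedding $U\subset X$, with $X$ regular and integral, whose complement is a strict normal crossings divisor. This divisor, which may be empty, is the \emph{boundary}, and it defines a log structure on $X$. A morphism $(U_X\subset X)\to(U_B\subset B)$ of finite type is \emph{toroidal} if it is log smooth \cite[\S3]{Kato}.

Log smoothness is defined by an infinitesimal lifting property. It is therefore stable under composition and base change and passes to retracts, and for strict morphisms it is ordinary smoothness. Kato's criterion \cite[3.5]{Kato} shows that if $X\to B$ is toroidal, then every intersection of boundary components of $X$ is smooth over $U_B$.

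For smooth varieties over an algebraically closed field, the same criterion shows that a toroidal morphism is given by monomials in formal uniformizing parameters. This is the definition used in \cite{ADK}. The converse holds for dominant separable morphisms: the logarithmic Jacobian of a monomial map is the constant matrix of exponents, so it has maximal rank everywhere if it does so generically.

\subsection{Chains}\label{sec-chains}
Let $S$ be an integral scheme with function field $K$, and let $a_1,\dots,a_r$ be positive integers. Put
$$N_i=a_1+\dots+a_i,\qquad N=N_r,\qquad P_i=\bP^{a_1}_S\times_S\dots\times_S\bP^{a_i}_S.$$
The \emph{affine part} of $P_i$ is the standard chart $\bA_S^{N_i}$, with coordinates $x_1,\dots,x_{N_i}$. A multihomogeneous form on $P_i$ has \emph{degree at most $d$} if it has degree at most $d$ in each group of variables and its dehomogenization has total degree at most $d$.

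A \emph{chain in $N$ variables} consists of integral locally closed subschemes $X_i\subset P_i$ and proper closed subsets $Z_i\subset X_i$, for $1\leq i\leq r$, such that the projections induce dominant morphisms $X_r\to\dots\to X_1\to X_0=S$. It has \emph{degree at most $d$} if:
\begin{enumerate}
\item[(i)] the generic point of $X_r$ lies in $\bA^N_K$, and its closure there is an irreducible component of the zero set of some polynomials of degree at most $d$;
\item[(ii)] locally on $S$, each $Z_i$ is a finite union of subsets cut out in $X_i$ by forms of degree at most $d$.
\end{enumerate}
These polynomials and forms are the \emph{equations} of the chain. Finitely many suffice.

A \emph{toroidalization} of the chain consists of toroidal embeddings $U_i\subset X'_i$ and projective birational morphisms $m_i:X_i'\to X_i$, for $0\leq i\leq r$, such that:
\begin{enumerate}
\item each $X_i\to X_{i-1}$ lifts to a toroidal morphism $X'_i\to X'_{i-1}$;
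\item $m_i^{-1}(Z_i)$ is a union of boundary components;
\item $m_i$ restricts to an open embedding of $U_i$.
\end{enumerate}

Theorem \ref{th-main} is Theorem \ref{th-chain} for the chain $X\to B\to\Spec k$. Indeed, after permuting homogeneous coordinates $X$ meets the affine part, and by discarding linearly dependent equations we get $s\leq 2(d+1)^{N+2}$.

\subsection{Resolution of singularities}\label{sec-resolution}
We say that $S$ \emph{has log resolutions} if for every dense open $V\subset S$ there are a toroidal embedding $U_0\subset S'$ and a projective birational morphism $S'\to S$ which restricts to an open embedding $U_0\to V$. This is trivial for fields and Dedekind schemes. For regular excellent schemes of dimension at most three it is the embedded resolution of $S\setmin V$, proved in \cite{CJS}. Apart from this hypothesis we use two standard assertions.

\subsubsection{Assertion 1}\label{as-order}
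Say that an integral scheme $Y$ \emph{orders} a set $\Lambda$ of nonzero rational functions if, for all $\lambda,\lambda'\in\Lambda$, at each point of $Y$ one of $\lambda/\lambda'$, $\lambda'/\lambda$ is regular. Let $U\subset Y$ be a toroidal embedding and $\Lambda$ a finite set of units on $U$. Then finitely many blowups of intersections of two boundary components yield a toroidal embedding $U\subset Y'$ which orders $\Lambda$, and $Y'\to Y$ is toroidal.

We recall the argument (compare \cite{Goward}). Treat the quotients $\lambda/\lambda'$ one at a time. Among pairs of intersecting components along which the quotient has orders $\alpha>0$ and $-\beta<0$, blow up one with $\alpha+\beta$ maximal. This separates the pair, and every new such pair has a smaller sum.

\subsubsection{Assertion 2}\label{as-abh}
Let $A$ be a strictly henselian regular local ring in which $M!$ is invertible, and let $\varpi$ belong to a regular system of parameters. Then every finite \'etale cover of $\Spec A[1/\varpi]$ of degree at most $M$ splits after adjoining a root of $\varpi$ of order $M!$. This follows from Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, since the order of the monodromy group divides $M!$.

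\subsection{Subresultants}\label{sec-subres}
Let $g,h$ be polynomials of degrees $m,l$ in a variable $x$, and let $0\leq e\leq\min(m,l)$. Consider the map $(u,v)\mapsto ug+vh$, from pairs with $\deg u<l-e$ and $\deg v<m-e$, to polynomials of degree $<m+l-e$ modulo those of degree $<e$. Its determinant $\rho_e(g,h)$ is the $e$-th \emph{principal subresultant coefficient}. Over a field this map has a kernel if $e<\deg\gcd(g,h)$, and it is injective if $e=\deg\gcd(g,h)$. Hence
$$\deg\gcd(g,h)=\min\{e:\rho_e(g,h)\neq 0\}.$$

Suppose that $g,h$ involve further variables and have total degree at most $D$. The coefficient of $x^\beta$ in $x^\alpha g$ or $x^\alpha h$ has degree at most $D+\alpha-\beta$. Summing over a term of the determinant gives
\begin{equation}\label{eq-subres}
\begin{aligned}
\deg\rho_e(g,h)&\leq (m+l-2e)(D-e)-(m-e)(l-e)\\
&=(D-e)^2-(D-m)(D-l)\leq D^2.
\end{aligned}
\end{equation}

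\section{Proof of existence}\label{sec-proof}

In this section we prove Theorem \ref{th-chain}(a). Put $M=d^{2^{N-1}}$, so that $M!$ is invertible on $S$.

\subsection{Choosing the polynomials}\label{sec-polys}
By descending induction on $j$, let $F_j\subset K[x_1,\dots,x_j]$, for $1\leq j\leq N$, be the smallest sets with the following properties.
\begin{enumerate}
\item $F_j$ contains $x_j$, the set $F_N$ contains the equations in (i), and $F_{N_i}$ contains the dehomogenized equations of $Z_i$.
\item $F_j$ is stable under $\partial/\partial x_j$ and under \emph{truncation}, that is, deletion of all terms whose degree in $x_j$ exceeds a given integer.
\item For $j\geq2$, the set $F_{j-1}$ contains the coefficients of the members of $F_j$, and the principal subresultant coefficients of all pairs of nonzero members of $F_j$, taken with respect to $x_j$.
\end{enumerate}
These sets are finite. By \eqref{eq-subres}, the members of $F_j$ have degree at most $d^{2^{N-j}}\leq M$.

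Let $\xi_j\in\bA^j_K$ be the image of the generic point of $X_r$.

\begin{lem}\label{lem-cells}
There are smooth affine locally closed subvarieties $C_j\subset\bA^j_K$ with generic points $\xi_j$, where $C_0=\Spec K$, such that for $j\geq 1$:
\begin{enumerate}
\item Each member of $F_j$ is either zero or invertible on $C_j$.
\item Let $G_j\subset\cO(C_{j-1})[x_j]$ be the set of nonzero restrictions of members of $F_j$. Its members have invertible leading coefficients, and the reduced zero scheme $H_j$ of their product is finite \'etale over $C_{j-1}$. Each connected component of $H_j$ has degree at most $M$.
\item $C_j$ is either $\bA^1_{C_{j-1}}\setmin H_j$ or a connected component of $H_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct the $C_j$ inductively, requiring only that $\xi_j\in C_j$. By (1) for $j-1$, every member of $G_j$ is the restriction of a truncation whose leading coefficient is invertible on $C_{j-1}$. By section \ref{sec-subres}, the degree of the greatest common divisor of two members of $G_j$ is the same at all points of $C_{j-1}$. For $j=1$ both statements are trivial. The derivative of a nonconstant member of $G_j$ is nonzero, and so lies in $G_j$.

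The splitting field of $G_j$ is Galois, since all degrees are at most $M$. Let $\tilde C$ be the normalization of $C_{j-1}$ in it. The roots of the members of $G_j$ are regular functions on $\tilde C$. Suppose that two distinct roots $a,b$ agree at a point $c$. If both are roots of one $g\in G_j$, then $g$ has fewer distinct roots at $c$ than generically, so $\deg\gcd(g,g')$ jumps at $c$. Otherwise $a$ is a root of some $g$ and $b$ is a root of some $h$, and neither is a root of both; then $\deg\gcd(g,h)$ jumps at $c$. Both are impossible.

Distinct roots are thus distinct at every point. Hence inertia groups fix all roots, so they are trivial and $\tilde C\to C_{j-1}$ is \'etale. The pullback of $H_j$ to $\tilde C$ is a disjoint union of sections. Therefore $H_j$ is finite \'etale, and the zero set of each $g\in G_j$ is a union of its connected components. This gives (2). Taking for $C_j$ the piece in (3) which contains $\xi_j$, we get (1).

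Finally, $C_N$ is irreducible and contains $\xi_N$, and by (1) the equations in (i) vanish on it. So $\xi_N$ is its generic point. As $C_N\to C_j$ is dominant, $\xi_j$ is the generic point of $C_j$.
\end{proof}

\subsection{Embedding in tori}
Let $\Psi_j$ be the set of members of $F_j$ which are invertible on $C_j$, and let $\Phi_j=\Psi_1\sqcup\dots\sqcup\Psi_j$. Let $T_j$ be the torus with coordinates $z_g$, $g\in\Phi_j$. The function $x_j$ either vanishes on $C_j$ or belongs to $\Psi_j$. Hence $\cO(C_j)$ is generated over $\cO(C_{j-1})$ by the $g^{\pm1}$, $g\in\Psi_j$. We may therefore regard $C_j$ as a closed subvariety of $T_{j,K}$, compatibly with the projections $T_j\to T_{j-1}$.

We shall show that all degenerations of $C_j\to C_{j-1}$ obtained by translating in the torus are smooth. This rests on a lemma in one variable.

\begin{lem}\label{lem-onevar}
Let $A\to O$ be a local homomorphism of noetherian local rings, where $A$ is a domain in which $M!$ is invertible. Let $\pi$ be a prime element of $A$ which is not a zero divisor in $O$. Let $G\subset A[1/\pi][x]$ be a finite set of polynomials of degree at most $M$, containing $x$ and the derivative of each of its nonconstant members. Assume that each member of $G$ is a unit of $A[1/\pi]$ times a product of factors $x-a$. Let $\Gamma$ be the set of all these roots $a$, and assume that the difference of any two distinct elements of $\Gamma$ is a unit of $A[1/\pi]$.

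Let $y\in O[1/\pi]$ be such that $g(y)\in\{0\}\cup\pi^{\ZZ}O^\times$ for all $g\in G$. Then one of the following holds:
\begin{enumerate}
\item $y$ is the image of an element of $\Gamma$;
\item $y=b+\pi^r u$ with $b\in\Gamma$, $r\in\ZZ$, $u\in O$, and for each $g\in G$ we have $g(b+\pi^rx)=\pi^{e_g}P_g(x)$ with $e_g\in\ZZ$, $P_g\in A[x]$ and $P_g(u)\in O^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi$ is prime, the units of $A[1/\pi]$ are the elements of $\pi^\ZZ A^\times$. For $b\in\Gamma$ and $r\in \ZZ$ put $D(b,r)=\{a\in\Gamma: a-b\in\pi^rA\}$. For $g\in G$ we can write $g(b+\pi^rx)=\pi^{e_g}P_g(x)$, where
\begin{equation}\label{eq-factor}
P_g(x)=c\prod_{a\in D(b,r)}\Big(x-\frac{a-b}{\pi^r}\Big)\prod_{a\notin D(b,r)}\Big(1-\frac{\pi^r}{a-b}\,x\Big),\qquad c\in A^\times .
\end{equation}
Here $a$ runs over the roots of $g$ with multiplicity, and in the second product $\pi^r/(a-b)\in\pi A$. So the degree of $P_g$ modulo $\pi$ is the number $n$ of roots of $g$ in $D(b,r)$. If $n\geq1$, the $(n-1)$-st derivative of $P_g$ has degree one modulo $\pi$, because $n!$ is invertible. Starting from a polynomial $g$ with root $b$, we conclude that \emph{some member of $G$ has exactly one root in $D(b,r)$, counted with multiplicity.}

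Suppose that (1) fails. By Krull's intersection theorem there is a largest $r$ such that $y-b\in\pi^rO$ for some $b\in\Gamma$. Put $u=(y-b)/\pi^r$. By \eqref{eq-factor} it suffices to show that $(y-a)/\pi^r$ is a unit of $O$ for every $a\in D(b,r)$.

If this fails for some $a$, replace $b$ by $a$, so that $u$ lies in the maximal ideal $\mathfrak m$ of $O$. Choose $g\in G$ with exactly one root $b'$ in $D(b,r+1)$. For any other root $a$ of $g$ we have $\pi^r/(b-a)\in A$, whence
$$y-a=(b-a)\Big(1+\frac{\pi^r}{b-a}\,u\Big)\in\pi^\ZZ O^\times .$$
Since $y\neq b'$, the assumption on $g(y)$ gives $y-b'\in\pi^iO^\times$ for some $i$. But $(y-b')/\pi^r=u+(b-b')/\pi^r$ lies in $\mathfrak m$. So $i>r$, contrary to the choice of $r$.
\end{proof}

\begin{prop}\label{prop-dvr}
Let $R$ be a discrete valuation ring in which $M!$ is invertible, with fraction field $L\supset K$, and let $z\in T_j(L)$. For $i\leq j$ let $\cC_i\subset T_{i,R}$ be the schematic closure of $z^{-1}C_{i,L}$, where $z$ acts through its image in $T_i(L)$. Then the morphisms $\cC_j\to\dots\to\cC_0=\Spec R$ are smooth.
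\end{prop}

\begin{proof}
We treat $\cC_i\to\cC_{i-1}$, assuming by induction that $\cC_{i-1}$ is smooth over $R$. Over $L$ the morphism is smooth by Lemma \ref{lem-cells}. The ring $\cO(\cC_i)$ is the $\cO(\cC_{i-1})$-subalgebra of $\cO(C_{i,L})$ generated by the elements $(g/z_g)^{\pm1}$, $g\in\Psi_i$.

Let $A_0$ be the strict henselization of $\cC_{i-1}$ at a point of the special fiber, let $\varpi$ be a uniformizer of $R$, and put $A=A_0[\pi]/(\pi^{M!}-\varpi)$. This is a regular local ring with prime element $\pi$. Let $E=\cO(\cC_i)\otimes_{\cO(\cC_{i-1})}A$, and let $O$ be the localization of $E$ at a prime above the maximal ideal of $A$. By flat descent it is enough to show that $O$ is either $A$ or a localization of a polynomial ring over $A$.

By Assertion \ref{as-abh}, $H_i$ splits into disjoint sections over $A[1/\pi]$. Also $\pi$ is not a zero divisor in $O$, and each $g\in G_i$ is either zero in $O[1/\pi]$ or equal to $z_g$ times a unit of $O$. So Lemma \ref{lem-onevar} applies to $G=G_i$ and $y=x_i$. Note that a unit of $A[1/\pi]$ which maps into $O^\times$ lies in $A^\times$.

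If $C_i$ is a component of $H_i$, some $g(y)$ is zero. We are then in case (1), say $y=b$. For $g\in\Psi_i$, the element $g(b)/z_g$ is a unit of $A[1/\pi]$ which maps into $O^\times$, so it lies in $A^\times$. Thus $A\to O$ is surjective. It is injective because $O[1/\pi]$ is nonzero and flat over the domain $A$.

If $C_i$ is the complement of $H_i$, no $g(y)$ is zero, and we are in case (2). Now $g/z_g=(\pi^{e_g}/z_g)P_g(u)$, and $\pi^{e_g}/z_g\in A^\times$ for the same reason. So the map $A[x]\to O$, $x\mapsto u$, becomes surjective after localizing at the preimage of the maximal ideal. It is injective because $O[1/\pi]$ is a nonzero localization of $A[1/\pi][x_i]$.
\end{proof}

The next lemma lets us pass from discrete valuation rings to normal bases.

\begin{lem}\label{lem-criterion}
Let $Y$ be a normal integral scheme, $T$ a torus, and $\cZ\subset Y\times T$ an integral closed subscheme dominating $Y$. Assume that the generic fiber of $\cZ\to Y$ has dimension $n$ and that all fibers have dimension at most $n$. Let $R$ be a discrete valuation ring of the function field of $Y$, dominating $\cO_{Y,y}$. If the schematic closure $\cZ_R\subset T_R$ of the generic fiber is smooth over $R$, then $\cZ\to Y$ is smooth at all points above $y$, and $\cZ\times_Y\Spec R=\cZ_R$.
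\end{lem}

\begin{proof}
The morphism $\cZ\to Y$ is equidimensional and $Y$ is normal, so it is universally open by Chevalley's criterion \cite[IV, 14.4.4]{EGA}. Hence the generic fiber of $\cZ\times_Y\Spec R$ is dense, and this scheme has the same points as $\cZ_R$.

Let $w\in\cZ$ lie above $y$, and let $w'\in\cZ_R$ be a point of the special fiber above $w$. Suitable $n$ coordinates of $T$ define a morphism $q:\cZ\to\bA^n_Y$ such that $\cZ_R\to\bA^n_R$ is \'etale at $w'$. Then $q$ is quasi-finite at $w$. It is therefore quasi-finite at the generic point, and so dominant.

Choose a geometric point at $w'$, and let $A$, $A'$, $E$ be the strict henselizations of $\bA^n_Y$, $\bA^n_R$, $\cZ$ at its images. The rings $A$ and $A'$ are normal domains, and $E$ is reduced and finite over $A$. The only prime of $A$ above the generic point of $\bA^n_Y$ is zero. It follows that $A\to A'$ is injective. It also follows that the minimal primes of $E$ contract to zero, so $E$ is torsion free over $A$.

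Now $E\otimes_AA'$ is the strict henselization of $\cZ\times_Y\Spec R$. After inverting a uniformizer of $R$ it agrees with that of $\cZ_R$, which is $A'$. So $E$ has rank one over $A$, and $E=A$ by normality. Thus $q$ is \'etale at $w$. Finally, $\cZ\times_Y\Spec R$ is now flat over $R$, so it equals $\cZ_R$.
\end{proof}

\subsection{Compactifying}\label{sec-lambda}
Let $n_j=\dim C_j$. For each subset $I\subset\Phi_j$ with $n_j+1$ elements, choose a nonzero polynomial $Q_I\in K[z_g:g\in I]$ vanishing on $C_j$. Let $\Lambda_j$ be the finite set of functions on $T_{j,K}$ consisting of:
\begin{itemize}
\item the nonzero terms $c_\alpha z^\alpha$ of all the $Q_I$;
\item the functions $1/\nu$ and $z_g/\nu$, where $g\in\Phi_j$, and $\nu$ is a monomial of degree at most $Nd$ in the coordinates $z_{x_l}$ with $l\leq j$ and $x_l\in\Psi_l$.
\end{itemize}
A \emph{model of $T_j$} will mean a normal integral $S$-scheme $Y_j$ of finite type, with an action of $T_j$, whose generic fiber contains $T_{j,K}$ equivariantly as an open subscheme, and which orders $\Lambda_j$. Given a model, write $W_j$ for the closure of $C_j$ in $Y_j$, and put
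$$\mu_j:W_j\times T_j\to Y_j,\qquad (w,t)\mapsto t^{-1}w .$$

\begin{prop}\label{prop-model}
For every model $Y_j$ the morphism $\mu_j$ is smooth. If the projection of tori extends to a morphism of models $Y_j\to Y_{j-1}$, then
$$W_j\times T_j\to (W_{j-1}\times T_{j-1})\times_{Y_{j-1}}Y_j$$
is smooth.
\end{prop}

\begin{proof}
Identify $W_j\times T_j$ with $\cZ_j=\{(y,t):ty\in W_j\}\subset Y_j\times T_j$, so that $\mu_j$ is the first projection. This scheme is integral. Its generic fiber is $z^{-1}C_{j,L}$, where $L$ is the function field of $Y_j$ and $z\in T_j(L)$ is the generic point. Both assertions are clear above the generic point of $Y_j$.

Let $y\in Y_j$ be any other point. Among the terms $\lambda_\alpha=c_\alpha z^\alpha$ of $Q_I$ there is one, say $\lambda$, such that all $\lambda_\alpha/\lambda$ are regular at $y$. The function $\sum(\lambda_\alpha/\lambda)t^\alpha$ vanishes on $\cZ_j$ above a neighborhood of $y$. Above $y$ it is a nonzero polynomial in the $t_g$, $g\in I$. So any $n_j+1$ coordinates are algebraically dependent on the fiber, which therefore has dimension at most $n_j$.

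Choose a discrete valuation ring $R$ of $L$ dominating $\cO_{Y_j,y}$ \cite[II, 7.1.7]{EGA}. By Proposition \ref{prop-dvr} and Lemma \ref{lem-criterion}, $\mu_j$ is smooth above $y$, and its pullback to $R$ is $\cC_j$. This proves the first assertion.

In particular $\mu_{j-1}$ is flat, so its pullback to $R$ is $\cC_{j-1}$. The morphism in the second assertion is thus a morphism of smooth $Y_j$-schemes whose fiber above $y$ becomes, after a field extension, the special fiber of $\cC_j\to\cC_{j-1}$. It is smooth by the fiber criterion \cite[IV, 17.8.2]{EGA}.
\end{proof}

\subsection{Conclusion of the proof}
Let $\overline X_i$ be the closure of $X_i$ in $P_i$.

\subsubsection{Constructing nonsingular models}
The coordinates $z_{x_l}$, with $0$ in place of those $x_l$ which vanish on $C_l$, map the closure of $C_{N_i}$ in $S\times T_{N_i}$ to $\overline X_i$. Over $K$ this map is an open embedding. Choose a dense open $V\subset S$ over which it is an open embedding for all $i$, and on which the nonzero coefficients of all the $Q_I$ are units. Choose $U_0\subset S'$ for $V$ as in section \ref{sec-resolution}.

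Put $Y_0=S'$. Obtain $Y_j$ by applying Assertion \ref{as-order} to $\Lambda_j$ and the toroidal embedding
$$U_0\times T_j\subset Y_{j-1}\times(\bP^1)^{\Psi_j}.$$
The centers are invariant, so $T_j$ acts on $Y_j$. We have achieved the following:
\begin{enumerate}
\item[($*$)] Each $Y_j$ is a model of $T_j$, each $U_0\times T_j\subset Y_j$ is a toroidal embedding, the projections extend to toroidal morphisms $Y_j\to Y_{j-1}$, and $W_j$ is projective over $S$.
\end{enumerate}
The rest of the argument uses only ($*$) and the choice of $V$.

\subsubsection{The morphisms are toroidal}
The boundary components of $Y_j$ are invariant and $\mu_j$ is smooth. Hence $W_j$ is regular, the boundary of $Y_j$ cuts out a strict normal crossings divisor on it, and $\mu_j$ is strict for the resulting log structures. In the composition
$$W_j\times T_j\to (W_{j-1}\times T_{j-1})\times_{Y_{j-1}}Y_j\to W_{j-1}\times T_{j-1}\to W_{j-1},$$
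the outer arrows are strict and smooth, and the middle one is a base change of $Y_j\to Y_{j-1}$. So the composition is log smooth. Since $W_j$ is a retract of $W_j\times T_j$ over $W_{j-1}$, the morphism $W_j\to W_{j-1}$ is toroidal.

\subsubsection{Mapping to the chain}
Let $j=N_i$. As $\Lambda_j$ contains $1$ and the $z_{x_l}$, the rational map from $W_j$ to each factor of $P_i$ is regular. We get a projective birational morphism $W_j\to\overline X_i$. By the choice of $V$, it is an open embedding away from the boundary. Let $X'_i$ be the preimage of $X_i$, and let $U_i$ be the complement of the boundary in $X'_i$.

It remains to consider $Z_i$. Work locally on $S$, and take one of the subsets in (ii). In a standard affine chart of $P_i$ which meets $X_i$, each of its equations is either zero on $X_i$ or the restriction of a member of $\Lambda_j$. They are not all zero, since $Z_i\neq X_i$. Near any point of $X'_i$, one of the nonzero equations divides all the others, and it is invertible on $U_i$. So the preimage of the subset is a union of boundary components. This proves Theorem \ref{th-chain}(a). \qed

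\section{Proof of the degree bounds}

We now prove Theorem \ref{th-chain}(b), so $S=\Spec k$. Call a number \emph{bounded} if its absolute value is at most $(sd)^C$ for some $C$ depending only on $N$. Call a vector or a linear form bounded if its coordinates are. Constants in this section depend only on $N$.

\subsection{Bounding the data}\label{sec-bezout}
The sets $F_j$ have bounded cardinality, by their construction. By B\'ezout's inequality \cite{Heintz}, the closure of $C_j$ in $\bA^j$ has degree at most $d^N$, and the closure of its image under a map given by polynomials of degree at most $e$ has degree at most $d^Ne^N$. We can therefore choose the $Q_I$ of bounded degree. Then $\Lambda_j$ consists of a bounded number of scalar multiples of bounded characters.

We shall construct toric varieties $Y_j$ satisfying ($*$) whose fans are small in the following sense. A fan in $\RR^m$, with $m$ bounded, is \emph{small} if its cones have dimension at most $N$ and it has a bounded number of rays, with bounded primitive generators. A small fan has a bounded number of cones, since the relative interior of each cone contains a sum of at most $N$ generators.

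\begin{lem}\label{lem-dual}
Let $\sigma$ be a nonsingular cone of a small fan, with primitive generators $v_1,\dots,v_n$. There are bounded integral linear forms $e_1,\dots,e_n$ with $e_i(v_l)=\delta_{il}$. The monoid of integral forms which are nonnegative on $\sigma$ is generated by a bounded number of bounded forms.
\end{lem}

\begin{proof}
Integral forms $e_i$ exist. Choose a nonzero $n\times n$ minor $\Delta$ of the matrix of the $v_l$. For each coordinate outside this minor, Cramer's rule gives an integral form vanishing on $\sigma$, with coefficient $\Delta$ at that coordinate and $0$ at the others outside the minor. Subtracting multiples of these forms, we make the coefficients of $e_i$ outside the minor smaller than $|\Delta|$ in absolute value. The remaining coefficients are then bounded by Cramer's rule. The monoid is generated by the $e_i$ and the forms $\pm(\ell-\sum\ell(v_i)e_i)$, where $\ell$ runs over the coordinate forms.
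\end{proof}

Short vectors suffice to resolve a single simplicial cone \cite{BvT,vT}. We need this for fans, together with a bounded relatively ample function. The first step is the following form of the arithmetic idea of those papers.

\begin{lem}\label{lem-arith}
There are a constant $\kappa\geq1$ and a real function $\varphi$ on the positive integers, with $\varphi(ab)=\varphi(a)+\varphi(b)$ and $1\leq\varphi(q)\leq\kappa\log q$ for all primes $q$, which have the following property. Given a prime $q$ and $\alpha_1,\dots,\alpha_n\in\FF_q^\times$ with $n\leq N$, there are $\lambda\in\FF_q^\times$ and integers $a_i\equiv\lambda\alpha_i \pmod q$ with
$$1/\kappa\leq a_i/q\leq\kappa,\qquad \varphi(a_i)\leq\varphi(q)-1 .$$
\end{lem}

\begin{proof}
The primes have density zero. So there is $q_0\geq2$ such that, for $q>q_0$, fewer than $(q-1)/N$ integers in $[1,q-1]$ are either not composite or less than $q/(2N)$. Put $\varphi(2)=1$, and for odd primes $q\leq q_0$ put recursively $\varphi(q)=2+\max_{a<q}\varphi(a)$. Choose $\gamma$ with $\varphi(q)\leq\gamma\log q-1$ for all primes $q\leq q_0$, and put $\varphi(q)=\gamma\log q-1$ for primes $q>q_0$.

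For $q=2$ take $a_i=1$. For odd $q\leq q_0$ take the even representative of $\alpha_i$ in $(0,2q)$. For $q>q_0$, counting shows that for some $\lambda$ all the representatives $a_i\in[1,q-1]$ are composite and at least $q/(2N)$. Then $\varphi(a_i)\leq\gamma\log a_i-2\leq\varphi(q)-1$.
\end{proof}

Let $\Sigma$ be a simplicial subdivision of a fan $\Sigma'$, with a nonzero lattice vector, not necessarily primitive, chosen on each ray. We call these vectors \emph{marks}. The \emph{index} of a cone is the index of the group generated by its marks in the lattice of its linear span. Let $h$ be a function on the support which is linear on each cone $\sigma\in\Sigma$, and write $h_\sigma$ for the linear extension of $h|_\sigma$ to the span of $\sigma$. We say that $h$ has \emph{gap} $\delta>0$ if
$$h_\sigma(v)-h(v)\geq\delta$$
whenever $\sigma$ lies in a cone $\rho\in\Sigma'$ of the same dimension and $v$ is a mark in $\rho\setmin\sigma$. In that case $h_\sigma\geq h$ on $\rho$.

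\begin{lem}\label{lem-fan}
Every small fan $\Sigma'$ has a small nonsingular subdivision $\Sigma$, marked by primitive vectors, carrying a function $h$ of gap $1$ whose values at the marks are bounded integers.
\end{lem}

\begin{proof}
\emph{Triangulating.} Assign bounded positive integers $h(v)$ to the primitive generators of $\Sigma'$, so that no minimal linear relation among at most $N+1$ generators is satisfied by these integers. This is possible because only a bounded number of hyperplanes must be avoided. On each $\rho\in\Sigma'$ put
$$h(w)=\max\Big\{\sum c_vh(v): w=\sum c_vv,\ c_v\geq0\Big\},$$
where $v$ runs over the generators of $\rho$. The domains of linearity define a simplicial subdivision with the same rays. Its indices are bounded. The differences $h_\sigma(v)-h(v)$ above are positive, with denominators dividing these indices. So $h$ has a gap $\delta\leq1$ with $1/\delta$ bounded.

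\emph{Elementary steps.} Take a set of nonzero cones $\tau$, no two of which are faces of a common cone. For each $\tau$ take a lattice vector $v_\tau=\sum c_iv_i$, where the $v_i$ are its marks and $1/\kappa\leq c_i\leq\kappa$. Perform the star subdivisions at the $v_\tau$, and use these vectors as marks. If $\tau$ is a ray, this only replaces its mark. Define $h'$ by $h'(v_\tau)=h(v_\tau)+\eta$, where $\eta=\delta/(4\kappa)$, and by $h'=h$ at the other marks. We claim that $h'$ has gap $\delta/(4\kappa^2)$.

Let $\sigma\subset\rho$ be as in the definition of the gap, and let $v_i^*$ denote the basis dual to its marks. Then $h_\sigma+\delta v_i^*\geq h$ on $\rho$. Indeed, if the facet of $\sigma$ opposite to $v_i$ lies in the boundary of $\rho$, then $v_i^*\geq0$ on $\rho$. Otherwise the cone on the other side of that facet has linear function $h_\sigma+\delta'v_i^*$ with $\delta'\geq\delta$, and we take a convex combination.

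Let $\sigma'\subset\sigma$ be a new cone of the same dimension. Either $\sigma$ is unaffected and $h'_{\sigma'}=h_\sigma$, or $\sigma'$ is obtained by replacing some $v_i$ by $v_\tau$ and $h'_{\sigma'}=h_\sigma+(\eta/c_i)v_i^*$. As $\eta/c_i\leq\delta/2$, in both cases
$$h'_{\sigma'}-h\geq\tfrac12(h_\sigma-h)\quad\text{on }\rho .$$
So $h'_{\sigma'}-h'$ is at least $\delta/2$ at the remaining old marks in $\rho\setmin\sigma$, and at least $\delta/(2\kappa)-\eta=\delta/(4\kappa)$ at the new marks there. At the replaced vector $v_i$, if it is still a mark, it equals $\eta/c_i\geq\delta/(4\kappa^2)$. This proves the claim.

An elementary step thus multiplies each of the following by at most a constant: $1/\delta$, the number of cones, the largest norm of a mark, and $1+\max|h(v)|$. The index of $\sigma'$ is $c_i$ times that of $\sigma$.

\emph{Lowering the indices.} We describe a round consisting of a constant number of elementary steps. First perform the barycentric subdivision, using sums of marks and treating the cones in order of decreasing dimension. This does not change the indices of maximal cones. Color each mark by the dimension of the cone of which it is the barycenter. The marks of any cone now have distinct colors.

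Call a cone \emph{critical} if its index exceeds $1$ while all its proper faces have index $1$. Let $\tau$ be critical, with marks $v_i$. Its lattice modulo the $v_i$ contains an element $\sum\alpha_iv_i/q$ of some prime order $q$, and no $\alpha_i$ is divisible by $q$. Lemma \ref{lem-arith} gives a lattice vector $v_\tau=\sum(a_i/q)v_i$.

Go through the sets of colors in any order. For each set, subdivide at those $v_\tau$ for which $\tau$ has that set of colors and is still a cone of the fan. No two such $\tau$ lie in a common cone, so this is an elementary step. It lowers $\varphi(\text{index})$ by at least $1$ on every maximal cone it affects. Each maximal cone of index greater than $1$ has a critical face, so it is affected at least once. Hence the round lowers the largest value of $\varphi(\text{index})$ by at least $1$, unless all indices are already $1$.

\emph{Conclusion.} After $O(\log(sd))$ rounds all indices equal $1$, so the fan is nonsingular and its marks are primitive. Since each round costs a constant factor, the fan is small, and $1/\delta$ and the $h(v)$ are bounded. By Cramer's rule, a mark in $\rho$ has bounded coordinates in the basis given by the marks of $\sigma$. So replacing each $h(v)$ by $\lfloor\beta h(v)\rfloor$, for a suitable bounded $\beta$, gives integral values and gap $1$.
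\end{proof}

\subsection{Constructing small fans}
We construct small nonsingular fans $\Sigma_j$ in $\RR^{\Phi_j}$ whose toric varieties $Y_j$ satisfy ($*$). They need not be complete. Suppose that $\Sigma_{j-1}$ has been found. Let $\cL$ be the set of characters of $T_j$, viewed as linear forms, consisting of:
\begin{itemize}
\item the coordinate characters;
\item the differences of the exponents of members of $\Lambda_j$;
\item the pullbacks of the monoid generators in Lemma \ref{lem-dual}, for all cones of $\Sigma_{j-1}$.
\end{itemize}
This is a bounded number of bounded forms. Their sign conditions define a complete fan. Its toric variety $Y$ is a model of $T_j$, and is finite over $(\bP^1)^\cL$. Let $W$ be the closure of $C_j$ in $Y$. By Proposition \ref{prop-model}, $\mu:W\times T_j\to Y$ is smooth. So $W$ is normal, and the image of $\mu$ is the open toric subvariety given by a subfan $\Sigma'$.

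\subsubsection{The fan $\Sigma'$ is small}
An orbit of codimension $c$ which meets $W$ does so in codimension $c$. So the cones of $\Sigma'$ have dimension at most $n=n_j$, and we may assume $n\geq1$. Let $\cH$ be the pullback to $W$ of $\cO(1,\dots,1)$. It is ample, and it defines a birational map which is given on $C_j$ by polynomials of bounded degree. By section \ref{sec-bezout}, $\cH^n$ is bounded.

For each primitive generator $v$ of $\Sigma'$, choose a component $E_v$ of the intersection of $W$ with the corresponding toric divisor. As $\mu$ is smooth, the $E_v$ are distinct prime divisors, and a character $\ell$ has order $\ell(v)$ along $E_v$. Each $\ell\in\cL$ defines a morphism $W\to\bP^1$, and its divisors of zeros and of poles have $\cH$-degree at most $\cH^n$. Hence
$$\sum_v|\ell(v)|\leq 2\cH^n .$$
Applying this to the coordinate characters bounds both the number and the size of the $v$.

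\subsubsection{It maps to $\Sigma_{j-1}$}
Let $v$ be a lattice point in the relative interior of $\rho\in\Sigma'$. The one-parameter subgroup $v$ defines a $\bar k[[t]]$-point of the image of $\mu$, which lifts to $W\times T_j$ by smoothness. So $C_j$ has a $\bar k((t))$-point with valuation vector $v$. Its image in $C_{j-1}$ has a limit in the projective variety $W_{j-1}\subset Y_{j-1}$. Therefore $v$ projects into a cone $\tau\in\Sigma_{j-1}$. The forms defining $\tau$ have constant sign on the relative interior of $\rho$, so all of $\rho$ projects into $\tau$.

Let $\Sigma_j$ and $h$ be given by Lemma \ref{lem-fan}. Then $Y_j$ is a model of $T_j$, and $W_j$ is proper over $W$, hence over $k$. The toric morphism $Y_j\to Y_{j-1}$ is toroidal, because $T_j\to T_{j-1}$ is a split surjection.

\subsubsection{The projective embedding}
Put $h^0=-\sum_{\ell\in\cL}|\ell|$. For $\rho\in\Sigma'$ put $h^0_\rho=-\sum\epsilon_\ell\,\ell$, where $\epsilon_\ell\in\{0,\pm1\}$ is the sign of $\ell$ on the relative interior of $\rho$. Then $h^0_\rho-h^0$ vanishes on $\rho$ and is at least $1$ at all other lattice points. For a maximal cone $\sigma$ of $\Sigma_j$, lying in the maximal cone $\rho$ of $\Sigma'$, use Lemma \ref{lem-dual} to extend $h_\sigma$ to a bounded integral form. For positive integers $\beta_1,\beta_2$ put
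$$\psi=\beta_2(\beta_1h^0+h),\qquad \psi_\sigma=\beta_2(\beta_1h^0_\rho+h_\sigma).$$
Then $\psi_\sigma=\psi$ on $\sigma$. For a suitable bounded $\beta_1$ we have $\psi_\sigma(v)-\psi(v)\geq\beta_2$ at every generator $v\notin\sigma$ of $\Sigma_j$. Choose $\beta_2$ bounded and larger than all $|e(v)|$, where $e$ runs over the monoid generators of Lemma \ref{lem-dual} and $v$ over the generators of $\Sigma_j$.

The characters $\psi_\sigma$ and $\psi_\sigma+e$, with $e$ a monoid generator for $\sigma$, are then global sections of the line bundle defined by $\psi$. The section $\psi_\sigma$ is nonzero exactly on the affine chart of $\sigma$, and the quotients of the sections $\psi_\sigma+e$ by it generate the coordinate ring of that chart. So these sections embed $Y_j$ in a projective space. In particular $W_j$ is projective, and ($*$) holds.

\subsubsection{Conclusion of the proof}
The embedding of $W_j$ is given by a bounded number of bounded Laurent monomials in the $g\in\Phi_j$. After clearing denominators these are polynomials of bounded degree in $x_1,\dots,x_j$. So $W_j$ has bounded degree, by section \ref{sec-bezout}. The complement of its boundary is $C_j$. Since $C_j$ is closed in $T_{j,k}$, it is the part of its closure in $\bA^j$ where $\prod_{g\in\Phi_j}g\neq0$, and this product has bounded degree. Theorems \ref{th-chain} and \ref{th-main} follow. \qed

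\section{Proof of optimality}

We prove Theorem \ref{th-sharp} by producing the equation $x_1^p=t$ as an iterated resultant of binomials of small degree. The next lemma is what gives the exact leading constant.

\begin{lem}\label{lem-kloosterman}
Fix $j\geq1$ and $0<\eta<1/4$. If $E$ is large enough, then for every $v\in\ZZ^j$ there are coprime integers $a,b\in[(1-\eta)E,(1+\eta)E]$ and $w\in\ZZ^j$ such that $v+aw\equiv0\pmod b$ and $\|w\|_\infty\leq2\eta b$.
\end{lem}

\begin{proof}
Choose a prime $b\in[E,(1+\eta)E]$. Let $I$ be the set of integers in $[(1-\eta)b,b-1]$, and write $\bar a$ for the inverse of $a$ modulo $b$. On $(\RR/\ZZ)^j$, let $\nu_1$ be the distribution of $\bar av/b$ for uniform $a\in I$, and let $\nu_2$ be that of $xv/b$ for uniform $x\in\ZZ/b$.

Weil's bound for Kloosterman sums and the completion method \cite[Chapters 11, 12]{IK} give
$$\sum_{a\in I}\exp(2\pi i\,c\bar a/b)=O(\sqrt b\log b)\qquad\text{for }c\not\equiv0\pmod b .$$
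At $\ell\in\ZZ^j$ with $\ell\cdot v\equiv0\pmod b$, the Fourier coefficients of $\nu_1$ and $\nu_2$ both equal $1$. At all other $\ell$, that of $\nu_2$ vanishes. So the Fourier coefficients of $\nu_1-\nu_2$ tend to zero as $E\to\infty$, uniformly in $\ell$ and $v$.

Now $\nu_2$ is the Haar measure of a finite subgroup. By the pigeonhole principle it gives mass at least $\lceil1/\eta\rceil^{-j}$ to the box of radius $\eta$ around $0$. Integrate a fixed smooth nonnegative function which equals $1$ on this box and vanishes outside the box of radius $2\eta$. For large $E$ we find $a\in I$ with $\bar av/b$ in the larger box. Take for $w$ the smallest representative of $-\bar av$ modulo $b$.
\end{proof}

\subsection{Constructing the chain}
Let $t\in K$ be a uniformizer at the given point of $S$, and put $X_j=(\bP^1_S)^j$ for $0\leq j\leq N$. For $0\neq v\in\ZZ^j$ and $c\in\ZZ$, let $H(v,c)\subset X_{j,K}$ be the closure of the hypersurface $x^v=t^c$ of the torus.

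Suppose that $v=bu-au'$, where $a,b$ are coprime positive integers, and choose integers $c_1,c_2$ with $c=bc_1-ac_2$. We call
$$H=H((u,-a),c_1),\qquad H'=H((u',-b),c_2)$$
\emph{parents} of $H(v,c)$. They are divisors in $X_{j+1,K}$. For nonzero $\alpha,\beta$ in a field, the equations $y^a=\alpha$ and $y^b=\beta$ have a common solution exactly when $\alpha^b=\beta^a$. Hence the image of $H\cap H'$ in $X_{j,K}$ contains $H(v,c)$ and does not contain the generic point.

Let $e_1,e_2,\dots$ be the standard basis vectors, put $e_0=0$, and let $p\to\infty$. Suppose that $E\to\infty$ and that
$$v=E^2(e_i-e_j)+o(E^2)\in\ZZ^j,\qquad 0\leq i<j .$$
Lemma \ref{lem-kloosterman}, with $\eta$ tending slowly to zero, gives coprime $a,b=(1+o(1))E$ and $w=o(E)$. Put $u'=w+be_j$ and $u=(v+au')/b\in\ZZ^j$. Then $v=bu-au'$, and
$$(u,-a)=E(e_i-e_{j+1})+o(E),\qquad (u',-b)=E(e_j-e_{j+1})+o(E).$$
So $H(v,c)$ has parents whose exponents have the same shape, with $E$ in place of $E^2$.

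Start from the point $P=H(-pe_1,-1)$ of $\bP^1_K$, with equation $x_1^p=t$, and take parents $N-1$ times. We obtain $2^{N-1}$ hypersurfaces in $X_{N,K}$, defined by binomials of total degree $(1+o(1))p^{1/2^{N-1}}$. Let $Z_N$ be the union of their closures in $X_N$, and let the other $Z_j$ be empty. Locally on $S$, each closure is defined by a scalar multiple of the homogenized binomial.

If $p\leq(1-\varepsilon)d^{2^{N-1}}$ and $p$ exceeds a constant $p_0(N,\varepsilon)$, this chain has degree at most $d$. For the finitely many $p\leq p_0$ choose parents arbitrarily; the degree is then at most $d$ once $d$ is large.

\subsection{The obstruction}\label{sec-obstruction}
Suppose that the chain has a toroidalization. Identify $U_j$ with its image in $X_j$. As $m_j$ is separated and birational, $m_j^{-1}(U_j)=U_j$.

We claim that if parents $H,H'$ of $H(v,c)$ are disjoint from $U_{j+1}$, then $H(v,c)$ is disjoint from $U_j$. Indeed, the preimages of $H$ and $H'$ in $X'_{j+1,K}$ are Cartier divisors contained in the boundary. So the preimage of $H\cap H'$ is a union of intersections of boundary components, and these are smooth over $U_{j,K}$. The image of $H\cap H'$ therefore meets $U_{j,K}$ in an open set. This set misses the generic point, so it is empty, which proves the claim.

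By descending induction, $P$ lies in the boundary of $X_1'$. We have $X'_0=S$. Localize at the given point, so that $S=\Spec R$ for a discrete valuation ring $R$. The closure $\overline P$ of $P$ in $X_1'$ is a boundary component. It is regular and finite over $S$, so it equals $\Spec R[t^{1/p}]$. This is not smooth over $S$. Hence the closed point of $S$ lies in the boundary, and so does the closed fiber of $X'_1$.

Exactly two boundary components pass through the closed point $w$ of $\overline P$, namely $\overline P$ and one component of the fiber. Restricting to $\overline P$ shows that $t$ has order $p$ along the second. The cokernel of the map of characteristic groups of the log structures at $w$ is thus $\ZZ\oplus\ZZ/p$. The fiber at $w$ of the sheaf of relative logarithmic differentials surjects onto $(\ZZ\oplus\ZZ/p)\otimes k(w)$, which has dimension two. But this sheaf is locally free of rank one, because $X'_1\to S$ is log smooth of relative dimension one. This contradiction proves Theorem \ref{th-sharp}. \qed

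\subsubsection{Remark}
Over a field of characteristic zero, the same construction with $t=1$ forces all $p$-th roots of unity into the boundary of $X_1'$. So the exponent $C$ in Theorem \ref{th-chain}(b) is at least $2^{N-1}$.

\subsubsection{Remark}\label{rem-single}
Consider the single morphism $\bP^N_S\to S=\Spec k[t]$, where $k$ has characteristic $p$. It has no toroidalization if $Z_K$ has an isolated point whose residue field contains $t^{1/p}$. Indeed, the preimage of that point would contain a boundary component which is smooth over $K$, and such a component has a point over a separable extension of $K$.

For $N\leq2$ we can take for $Z$ the common zeros of the binomials constructed above. So the bound $d^{2^{N-1}}$ is then asymptotically optimal already for one morphism. For general $N$, let $a=\lfloor d/N\rfloor\geq2$ and $p<a^N$. Write $p=\sum_{i=1}^N\gamma_ia^{i-1}$ in base $a$, and define $Z$ by
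$$x_{i+1}=x_i^a\quad(1\leq i<N),\qquad x_1^{\gamma_1}\cdots x_N^{\gamma_N}=t .$$
These equations have degree at most $d$, and they define a single point of $\bA^N_K$, on which $x_1^p=t$. So for one morphism the exponent of $d$ cannot be smaller than $N$.

\end{document}
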